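\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defrem}[theorem]{Definition-Remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\type}{\operatorname{type}}

\title{Generalized compressed algebras in arbitrary embedding dimension: the extent of non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper takes up Zanello's study, in [Za1] and [Za2], of the largest Hilbert functions compatible with a prescribed socle.

We first fix the setting. Let $k$ be a field of characteristic zero, $R=k[x_1,\dots,x_r]$, and $A=R/I$ a standard graded artinian algebra with $I_1=0$, so that $r$ is its \emph{embedding dimension}. Its \emph{$h$-vector} $h=(h_0,\dots,h_e)$ and its \emph{socle-vector} $s=(s_0,\dots,s_e)$ list the dimensions of the graded pieces of $A$ and of its socle. Here $s_e>0$; we call $e$ the \emph{socle degree}, and put $\type(s)=\sum s_i$. An $h$-vector is \emph{admissible} for $(r,s)$ if it belongs to an algebra with these data, and we only consider pairs having an admissible $h$-vector. The admissible $h$-vectors that are maximal for the entrywise order are the \emph{relative maxima}. If there is only one, an algebra attaining it is called \emph{generalized compressed}.

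Iarrobino [Ia] and Fr\"oberg and Laksov [FL] proved that such an algebra exists when the socle vanishes in low degrees; for later developments see [CI], [MMN] and [KK]. Zanello extended the range of existence, in particular to all socle-vectors of type 2 ([Za2], Cor.~3.2). He also found the first case of non-existence, with $r=3$, type 4 and $e=8$. The main result of [Za2], Theorem 4.2, is that the number of relative maxima is unbounded: its proof exhibits $e/4$ of them, for $r=3$ and $e\geq 8$ divisible by 4. We know of no better published bound in any embedding dimension. That proof rests on Stanley's characterization of the Gorenstein $h$-vectors with $h_1=3$. Our arguments do not need a characterization of Gorenstein $h$-vectors, and this allows us to treat $r\geq 4$.

In Section 3 we consider, for any $r$, the socle-vectors with $s_e=1$ whose other non-zero entries lie in degrees at most $p<\lfloor e/2\rfloor$. We decide which of them admit a generalized compressed algebra. Outside a degenerate case, which is settled by an explicit list, the condition is $\type(s)\leq r$. For $r=3$ and two socle degrees this is [Za2], Thm.~5.1, $i$).

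Section 4 contains our main result. For every fixed $r\geq 4$, the largest number $\mu_r(e)$ of relative maxima in socle degree $e$ satisfies
\[
\bigl(\tfrac12-o(1)\bigr)\,e\log e\ \leq\ \log\mu_r(e)\ \leq\ (r-2+o(1))\,e\log e .
\]
Thus the growth is faster than exponential, and $e\log e$ is the exact order of its logarithm. For the socle-vectors of Section 3, with $e$ large compared to $p$, we also find the constant: the logarithm of the largest number of relative maxima is asymptotic to $(r-3)\,p\log p$.

In Section 5 we determine where non-existence begins, among all socle-vectors. For every $r\geq4$ the least type at which it occurs is 5. The least socle degree is also 5, and there the number of relative maxima is already unbounded as $r$ varies.

We do not determine the best constant in front of $e\log e$. Zanello's problem of characterizing \emph{all} the pairs $(r,s)$ that admit a generalized compressed algebra is also not solved here.

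\section{Preliminary results}

We assume $e\geq2$. Put $N(r,d)=\dim_kR_d$, which is zero for $d<0$, and write $H_J$ for the Hilbert function of $R/J$.

We use Inverse Systems, for which we refer to [IK]. The ring $R$ acts by differentiation, written $\circ$, on $S=k[y_1,\dots,y_r]$. We write $J^\perp$ for the submodule annihilated by an ideal $J$, and $\gen{F_1,\dots,F_t}$ for the submodule generated by forms $F_j$. If $M=I^\perp$, then $h_i=\dim M_i$, and $M$ has $s_i$ minimal generators of degree $i$. Forms $F_1,\dots,F_t$ of non-decreasing degrees are minimal generators exactly when $F_j\notin\gen{F_{j+1},\dots,F_t}$ for all $j$. If $F\neq0$ has degree $e$, then $B=R/\Ann(F)$ is Gorenstein, and $(0:_BJ)_i$ is dual to $(B/JB)_{e-i}$ for each homogeneous ideal $J$.

For $i\geq1$, let $a\up i$ denote Macaulay's bound, a strictly increasing function of $a\geq 0$. An \emph{$O$-sequence in $\rho$ variables} is a sequence $c=(c_0,\dots,c_b)$ of non-negative integers with $c_0=1$, $c_1\leq\rho$ and $c_{i+1}\leq c_i\up i$ for $i\geq 1$. Unless we say otherwise, $\rho=r-1$, and accordingly we set $1\up0=r-1$. We write $|c|=\sum c_i$ and $|c|_j=c_0+\dots+c_j$. Among the $O$-sequences with a given last entry $c_b=\gamma$ there is an entrywise least one, which is non-decreasing as a function of $\gamma$ (cf.\ [BG], Lemma 3.3). We call it $\varphi(\gamma,b)$, with entries $\varphi_j(\gamma,b)$.

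\begin{theorem}[Macaulay, Gotzmann, Green]\label{classical}
Let $V\subset R_i$ have codimension $a$, where $i\geq1$, and let $U$ be the lex segment of the same dimension.
\begin{itemize}
\item[$i$)] $R_1V$ has codimension at most $a\up i$, and equality holds for $U$. If $c$ is an $O$-sequence, the last $c_j$ monomials of each degree $j$ in $x_1,\dots,x_{r-1}$, in lex order, form an order ideal.
\item[$ii$)] If $R_1V$ has codimension $a\up i$, then $(V)$ and $(U)$ have the same graded Betti numbers. In particular $V:R_1$ and $U:R_1$ are subspaces of $R_{i-1}$ of the same dimension. If moreover $r=2$ and $a\leq i$, then $V$ consists of the multiples of a form of degree $a$.
\item[$iii$)] If $a\leq i$, then $V+LR_{i-1}=R_i$ for a general linear form $L$.
\end{itemize}
\end{theorem}

\begin{proof}
For $i$) and $iii$) see [BH], Section 4.2, and [Gr]. For $ii$) see [Go] and [HH].
\end{proof}

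\begin{defrem}\label{basic}
For $A=R/I$ with data $(r,s)$ and $i<e$, put $V_i=I_{i+1}:R_1\subset R_i$. This space contains $I_i$, has codimension $h_i-s_i$, and annihilates every form of degree greater than $i$ in $I^\perp$. Hence $h_i-s_i\leq a_i$, where
\[
a_0=1,\qquad a_1=r-s_1,\qquad a_{i+1}=a_i\up i-s_{i+1}.
\]
If multiplication by a linear form $L$ from $R_{i-1}$ to $R_i/V_i$ has rank $\rho$, then
\begin{equation}\label{oneform}
h_{i+1}\leq (h_i-s_i)+(h_i-s_i-\rho)\up i .
\end{equation}
Indeed, the first term bounds $\dim LA_i$ and the second bounds $\dim(A/LA)_{i+1}$.
\end{defrem}

\begin{remark}\label{sone}
After a change of coordinates, the generators of $I^\perp$ of degree at least 2 involve exactly $r-s_1$ variables. Hence replacing $r$ by $r-s_1$ and $s_1$ by 0 changes only the entry $h_1$ of the admissible $h$-vectors.
\end{remark}

\begin{defrem}\label{gin}
Let $V\subset R_b$. In general coordinates, its initial space for the reverse lexicographic order is strongly stable ([Ei], Section 15.9). Setting $x_r=1$ in the monomials of degree $b$ outside this space therefore gives an order ideal $\Theta(V)$ in $x_1,\dots,x_{r-1}$. The multiples of $x_r^{b-j}$ are the smallest monomials of degree $b$, so the number of elements of $\Theta(V)$ of degree at most $j$ is
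\[
|\Theta(V)_{\leq j}|=\operatorname{rank}\bigl(x_r^{b-j}:R_j\to R_b/V\bigr).
\]
If $V\subset V'\subset R_b$, then $\Theta(V')\subset\Theta(V)$. If $R_1V\subset V'\subset R_{b+1}$, then $\Theta(V')_{\leq b}\subset\Theta(V)$.
\end{defrem}

The next lemma combines the lifting of monomials to points (cf.\ [GGR]) with the construction of Gorenstein algebras from points (cf.\ [Bo], [IK]). We identify a monomial with its exponent $\alpha\in\mathbb N^{r-1}$, and put $\ell_\alpha=\alpha_1y_1+\dots+\alpha_{r-1}y_{r-1}+y_r$.

\begin{lemma}\label{lift}
Let $\Gamma$ be a finite order ideal, and let $W_i(\Gamma)$ be the span of the $\ell_\alpha^i$, $\alpha\in\Gamma$. The powers with $\alpha\in\Gamma_{\leq i}$ are a basis of $W_i(\Gamma)$. If $\Gamma=\Gamma_{\leq e-i}$, then $\gen{\sum_{\alpha\in\Gamma}\ell_\alpha^e}_i=W_i(\Gamma)$.
\end{lemma}

\begin{proof}
The polynomials $\prod_j\binom{z_j}{\beta_j}$, $|\beta|\leq i$, are a basis of the polynomials of degree at most $i$. The one indexed by $\beta$ equals 1 at $\beta$, and vanishes at $\alpha$ unless $\beta\leq\alpha$. So those with $\beta\notin\Gamma$ vanish on $\Gamma$, and the others have a unitriangular evaluation matrix on $\Gamma_{\leq i}$. This gives the first statement. Under the second hypothesis, forms of degree $e-i$ separate the points $(\alpha,1)$, so each $\ell_\alpha^i$ is a derivative of the sum.
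\end{proof}

Finally, Section 5 requires the following form of Edmonds's matroid intersection theorem.

\begin{theorem}[Lov\'asz]\label{lovasz}
Let $\mathcal L$ be a space of linear maps $E\to E'$ between finite-dimensional spaces over an infinite field, and suppose that $\mathcal L$ is spanned by maps of rank one. Then there are subspaces $W\subset E$ and $U\subset E'$ such that every member of $\mathcal L$ sends $W$ into $U$, and the largest rank in $\mathcal L$ is $\operatorname{codim}W+\dim U$.
\end{theorem}

\begin{proof}
See [Lo].
\end{proof}

\section{Generalized compressed algebras: split socle-vectors}

In this section and the next, $n=\lfloor e/2\rfloor$. For $1\leq p\leq n$, we call $s$ \emph{$p$-split} if $s_e=1$ and $s_i=0$ for $p<i<e$. The entries $s_1,\dots,s_p$ are arbitrary.

Given an algebra with such a socle-vector, $F$ will denote the generator of degree $e$ of its Inverse System, and $G=(G_0,\dots,G_e)$ the $h$-vector of $B=R/\Ann(F)$. Thus
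\begin{equation}\label{tail}
h_{e-j}=G_j\ \text{ for } e-j>p,\qquad G_j\leq h_j-s_j\leq a_j\ \text{ for } j<e .
\end{equation}
If $a_p\leq e-p$, then $G_{e-p}\leq e-p$. Theorem \ref{classical}, $iii$) and duality then show that, for a general linear form $L$,
\begin{equation}\label{inj}
L:B_j\to B_{j+1}\ \text{ is injective for all } j\leq p .
\end{equation}

\begin{defrem}\label{adapted}
Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be an $O$-sequence. Put $t_0=1$ and $t_b=t_{b-1}+\gamma_{b-1}\up{b-1}-s_b$. We say that $\gamma$ is \emph{adapted} to $s$ if, for $1\leq b\leq n$,
\[
\gamma_{b-1}\up{b-1}-\gamma_b\leq s_b\qquad\text{and}\qquad|\varphi(\gamma_b,b)|\leq t_b .
\]
An adapted sequence is determined by $\gamma_0,\dots,\gamma_p$. We attach to it the vector $h(\gamma)$ with entries $h(\gamma)_b=t_b+s_b$ for $b\leq n$, and
\[
h(\gamma)_{e-j}=\min_{j\leq b\leq n}\Bigl(t_b-\sum_{i=j+1}^b\varphi_i(\gamma_b,b)\Bigr)\qquad\text{for } e-j>n .
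\]
\end{defrem}

\begin{theorem}\label{split}
Let $s$ be $p$-split.
\begin{itemize}
\item[$i$)] If $\type(s)\leq r$, then $(r,s)$ admits a generalized compressed algebra. Its $h$-vector has $h_i=a_i+s_i$ for $i\leq n$, and $h_{e-j}=a_j$ for $e-j>n$.
\item[$ii$)] If $p<n$, $a_p>p$ and $\type(s)>r$, then $(r,s)$ admits no generalized compressed algebra.
\item[$iii$)] If $p<n$ and $a_p\leq e-p$, then the relative maxima are exactly the maximal elements among the vectors $h(\gamma)$ with $\gamma$ adapted to $s$.
\end{itemize}
\end{theorem}

Part $iii$) includes the degenerate case $a_p\leq p$, so the theorem decides existence whenever $p<n$. If there are only two socle degrees and $a_p\leq p$, then the only adapted sequence has $\gamma_b=N(r-1,b)$ for $b<p$ and $\gamma_p=0$. Hence:

\begin{corollary}\label{twodeg}
Let $s_e=1$, and let $s_p$, with $p<\lfloor e/2\rfloor$, be the only other non-zero entry of $s$. Then $(r,s)$ admits a generalized compressed algebra if and only if $s_p\leq r-1$ or $s_p\geq N(r,p)-p$.
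\end{corollary}

\begin{example}\label{open}
The pair $r=4$, $s=(0,0,0,4,0,0,0,0,1)$ admits no generalized compressed algebra. This case was left open in [Za2], Example 3.4.
\end{example}

The proof of the theorem uses the following construction. For an $O$-sequence $c=(c_0,\dots,c_b)$, put $\hat c=(c_0,\dots,c_b,c_b\up b)$. A \emph{chain} for $s$ is a list of $O$-sequences $c^0,\dots,c^n$, where $c^b$ ends in degree $b$, such that
\[
c^b\leq\hat c^{\,b-1}\qquad\text{and}\qquad|\hat c^{\,b-1}|-|c^b|=s_b\qquad(1\leq b\leq n).
\]
If we only require $|\hat c^{\,b-1}|-|c^b|\geq s_b$, we speak of a \emph{weak chain}.

Given $O$-sequences $c\geq d$ of the same length, to \emph{lower $c$ towards $d$} means to subtract 1 repeatedly from the last entry that still exceeds the corresponding entry of $d$. Every intermediate sequence has the form $(c_0,\dots,c_{j-1},x,d_{j+1},\dots,d_b)$ with $d_j\leq x\leq c_j$, so it is an $O$-sequence.

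\begin{lemma}\label{chain}
$i$) For every weak chain $(d^b)$ there is a chain $(c^b)$ with $c^b\geq d^b$ for all $b$.

$ii$) Every chain yields an admissible $h$-vector, with $h_b=|c^b|+s_b$ for $b\leq n$ and $h_{e-j}=|c^n|_j$ for $e-j>n$.
\end{lemma}

\begin{proof}
$i$) If $c^{b-1}\geq d^{b-1}$, then $\hat c^{\,b-1}\geq d^b$, with total excess at least $s_b$. Obtain $c^b$ by lowering $\hat c^{\,b-1}$ towards $d^b$ by $s_b$ units.

$ii$) Let $\Gamma^b\subset\hat\Gamma^{b-1}$ be the order ideals that Theorem \ref{classical}, $i$) attaches to $c^b\leq\hat c^{\,b-1}$. Let $M$ be generated by $F=\sum_{\alpha\in\Gamma^n}\ell_\alpha^e$ and by the powers $\ell_\alpha^b$ with $\alpha\in\hat\Gamma^{b-1}\setminus\Gamma^b$, $1\leq b\leq n$. By Lemma \ref{lift} and descending induction on $b\leq n$, the generators of degree greater than $b$ yield $W_b(\Gamma^b)$ in degree $b$, and $M_b=W_b(\hat\Gamma^{b-1})$. So the generators are minimal and $h_b=|c^b|+s_b$; in particular $h_1=r$. Lemma \ref{lift} also gives $G_j=|c^n|_j$ for $j\leq n$.
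\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\Lambda$ be the lex ideal with $s_i$ minimal generators in each degree $i\leq p$, and no others. Then $H_\Lambda(b)=a_b\geq1$ for $b\leq n$. Set $x_r=1$ in the monomials of degree $b$ outside $\Lambda$, and let $c^b$ count the resulting monomials by degree. A monomial $x_ru$ lies in $R_1\Lambda_{b-1}$ if and only if $u\in\Lambda_{b-1}$, and the monomials free of $x_r$ grow as in Theorem \ref{classical}, $i$). So $(c^b)$ is a chain, with $|c^b|=a_b$.

List the generators of $\Lambda$ by increasing degree, and in decreasing lex order within each degree. The first is a power of $x_1$. If a generator is $wx_j$, with last variable $x_j$ and $j<r$, the next one is $w$ times a power of $x_{j+1}$ (cf.\ [MH]). Hence some generator involves $x_r$ if and only if there are at least $r$ generators, that is, $\type(s)>r$.

$i$) No generator involves $x_r$, so $|c^n|_j=a_j$. By Lemma \ref{chain} the vector in the statement is admissible. It is an upper-bound by Definition-Remark \ref{basic} and (\ref{tail}).

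$ii$) The hypothesis $a_p>p$ says that $x_{r-1}^p\notin\Lambda$. Let $q$ be the largest degree of a generator involving $x_r$; then $2\leq q\leq p$. Let $\tau$ be the number of generators of degree greater than $q$.

\emph{Claim.} $c^q_q\geq\tau+1$.

\emph{Proof of claim.} We count the monomials of degree $q$ outside $\Lambda$ that are free of $x_r$. One of them is $x_{r-1}^q$. Suppose $\tau\geq1$, and let $u$ be the first generator of degree greater than $q$. The last variables of the final $\tau$ generators have consecutive indices smaller than $r$, so $u$ involves only $x_1,\dots,x_{r-\tau}$. Also, $u$ is not a power of $x_{r-1}$. Write $u$ as a product of variables of non-decreasing index, let $v$ be the product of the first $q-1$ factors, and let $x_j$ be the next factor. Since $u$ is a minimal generator, $vx_j\notin\Lambda$. Thus $vx_j,\dots,vx_{r-1}$ are at least $\tau$ further monomials of the required kind. This proves the claim.

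By the choice of $q$, there is a least $j<q$ with $c^q_j<c^{q-1}_j$. Put $d^b=c^b$ for $b<q$. Obtain $d^q$ from $c^q$ by adding 1 in degree $j$ and subtracting 1 in degree $q$; it is an $O$-sequence because $j$ is least. For $b>q$, obtain $d^b$ from $d^{b-1}$ by subtracting $s_b$ in degree $q$ and appending a zero. By the claim, this is a weak chain. Lemma \ref{chain} now gives an admissible $h'$ with
\[
h'_{e-q+1}\geq|c^q|_{q-1}+1 .
\]
Suppose that a generalized compressed algebra exists. Since $q+1\leq n$, comparison with the chain $(c^b)$ shows that its $h$-vector has $h_{q+1}\geq a_q\up q$. This forces $V_q$ to have codimension $a_q$ and $R_1V_q$ to have codimension $a_q\up q$. (For this use of maximal growth, compare [CI].) By Theorem \ref{classical}, $ii$), the space $V_q:R_1$ has the same codimension as $\Lambda_q:R_1=\Lambda_q:x_r$, namely $|c^q|_{q-1}$. It annihilates $F$. Therefore $h_{e-q+1}=G_{q-1}\leq|c^q|_{q-1}<h'_{e-q+1}$, a contradiction.

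$iii$) Let $\gamma$ be adapted. Starting from $c^0=(1)$, we build a new chain with $c^b_b=\gamma_b$ and $|c^b|=t_b$, by lowering $\hat c^{\,b-1}$ towards $\varphi(\gamma_b,b)$ by $s_b$ units. The second condition of Definition-Remark \ref{adapted} makes this possible, and the first ensures that the last entry reaches $\gamma_b$. For $j<b$ we get
\[
|c^b|_j=\min\Bigl\{|c^{b-1}|_j,\ t_b-\sum_{i=j+1}^b\varphi_i(\gamma_b,b)\Bigr\}.
\]
So this chain yields $h(\gamma)$, which is therefore admissible.

Conversely, let $A$ have data $(r,s)$, and let $d^b$ count $\Theta(V_b)$ by degree. We have $\Theta(I_b)_{\leq b-1}\subset\Theta(V_{b-1})$, and $\Theta(V_b)$ is obtained from $\Theta(I_b)$ by deleting $s_b$ elements. Thus $(d^b)$ is a weak chain. Choose a chain $(c^b)$ above it. Then $h_b\leq|c^b|+s_b$ for $b\leq n$. For $j\leq p$, Definition-Remark \ref{gin}, the inclusion $V_p\subset\Ann(F)$ and (\ref{inj}) give
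\[
G_j\leq|d^p|_j\leq|c^p|_j=|c^n|_j .
\]
For $p<j\leq n$ we have $G_j=h_j\leq|c^j|=|c^n|_j$. Now put $\gamma_b=c^b_b$. This sequence is adapted, with $t_b=|c^b|$, and for $b\geq j$
\[
|c^n|_j\leq|c^b|_j\leq t_b-\sum_{i=j+1}^b\varphi_i(\gamma_b,b).
\]
Hence $h\leq h(\gamma)$, and the proof is complete.
\end{proof}

\section{Generalized compressed algebras: the number of relative maxima}

Let $\mu_r(e)$ be the largest number of relative maxima of a pair $(r,s)$ of socle degree $e$. Let $\mu_r(e,p)$ be the largest number when $s$ is required to be $p$-split. The constants implied by $O$ depend only on $r$.

\begin{theorem}\label{main}
Fix $r\geq4$.
\begin{itemize}
\item[$i$)] As $e\to\infty$,
\[
\tfrac12\,e\log e-O(e\log\log e)\ \leq\ \log\mu_r(e)\ \leq\ (r-2)\,e\log e+O(e).
\]
\item[$ii$)] As $p\to\infty$, uniformly for $e\geq N(r,p)+p$,
\[
\log\mu_r(e,p)=(r-3)\,p\log p+O(p\log\log p).
\]
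\end{itemize}
\end{theorem}

For the lower bounds we construct many admissible $h$-vectors, no two of which lie below a common admissible $h$-vector.

\begin{defrem}\label{family}
Let $0\leq\delta_i\leq\gamma_i$ be integers for $0\leq i\leq n$, with $\gamma_0=1$, $\delta_0=\delta_n=0$ and
\begin{equation}\label{cond}
\gamma_i\leq(\gamma_{i-1}-\delta_{i-1})\up{i-1}\qquad(1\leq i\leq n).
\end{equation}
The sequences $c^i=(\gamma_0-\delta_0,\dots,\gamma_{i-1}-\delta_{i-1},\gamma_i)$ form a chain for the split socle-vector with
\begin{equation}\label{soc}
s_i=\gamma_{i-1}\up{i-1}-\gamma_i+\delta_{i-1}\qquad(1\leq i\leq n).
\end{equation}
Put $T_i=\sum_{j\leq i}(\gamma_j-\delta_j)$. The admissible $h$-vector $H$ given by Lemma \ref{chain} satisfies, for $1\leq i<n$,
\begin{equation}\label{values}
H_{e-i}=T_i,\qquad H_i-s_i=T_{i-1}+\gamma_i,\qquad H_{i+1}=H_i-s_i+\gamma_i\up i .
\end{equation}
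In particular $\delta_i=H_i-s_i-H_{e-i}$.
\end{defrem}

In part $i$) the socle reaches almost to degree $e/2$, so (\ref{inj}) is not available. We replace it with the next lemma. The method of restricting to a general line and removing a common factor is that of Migliore, Nagel and Zanello [MNZ]. Put $\kappa_t(i)=N(3,i)-N(3,i-t)$.

\begin{lemma}\label{four}
Let $r=4$, let $F\neq0$ have degree $e$, and let $G$ be the $h$-vector of $B=R/\Ann(F)$. Suppose that $\Ann(F)$ contains a form $f_0\neq0$ of degree $m$, and let $m<i\leq(e-m)/2$. For general linear forms $L_1,L_2$, put $\beta_j=\dim(B/(L_1,L_2)B)_j$.
\begin{itemize}
\item[$i$)] No non-zero element of $B_{i-1}$ is annihilated by both $L_1$ and $L_2$.
\item[$ii$)] If $\beta_{i-1}=\beta_i=t$, then $G_i-G_{i-1}\geq\kappa_t(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $J=\Ann(F)$. Let $f$ be the greatest common divisor of $J_i$, of degree $d$, and put $J'=J:f$ and $B'=R/J'$. Then $J_j=fJ'_{j-d}$ for $j\leq i$. Since $J'=\Ann(f\circ F)$, the algebra $B'$ is zero or Gorenstein of socle degree $e-d$. If $B'=0$, then $J$ agrees with $(f)$ up to degree $i$, and both statements are immediate. So assume $B'\neq0$.

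$i$) The ideal $J'$ contains $f_0/f$ and a form of degree $i-d$ coprime to it. These remain coprime modulo $L_1,L_2$, so $B'/(L_1,L_2)B'$ vanishes in all degrees $\geq m+i-1$. In particular it vanishes in degree $e-i+1$. By duality, $(0:_{B'}(L_1,L_2))_{i-1-d}=0$. Now let $z\in R_{i-1}$ satisfy $L_1z,L_2z\in J$. Then $f$ divides $z$, and $L_1z/f,\ L_2z/f\in J'$. Hence $z/f\in J'$ and $z\in J$.

$ii$) We have $t\leq m\leq i-1$. By Theorem \ref{classical}, $ii$), the image of $J$ in $R/(L_1,L_2)$ consists, in degrees $i-1$ and $i$, of the multiples of one form of degree $t$. A general line misses the common zeros of $J'_{i-d}$, so this form is the image of $f$. Thus $d=t$, and $B'/(L_1,L_2)B'$ vanishes from degree $i-1-t$ on. The Hilbert function of $C=B'/L_1B'$ is therefore non-increasing from that degree on. By duality,
\[
\dim B'_{i-t}-\dim B'_{i-t-1}=\dim C_{i-t}-\dim C_{e-i+1}\geq0 .
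\]
Since $G_j=H_{(f)}(j)+\dim B'_{j-t}$ for $j\leq i$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper-bounds.} An $O$-sequence $(c_0,\dots,c_m)$ in $\rho\geq3$ variables is determined by the $m$ non-negative integers $N(\rho-1,i)-(c_i-c_{i-1})$, whose sum is at most $N(\rho,m)$. So there are at most
\[
\binom{N(\rho,m)+m}{m}=\exp\bigl((\rho-2)\,m\log m+O(m)\bigr)
\]
such sequences. For $i$), apply this to the $h$-vectors, with $(\rho,m)=(r,e)$. For $ii$), use Theorem \ref{split}, $iii$) and apply it to the adapted sequences, with $(\rho,m)=(r-1,p)$.

\emph{Lower bound in $ii$).} Put $m=\lfloor p/\log p\rfloor$ and $D=\lfloor N(r-1,m)/(rp)\rfloor$. Let $s$ be $p$-split, with $s_i=0$ for $i\leq m$ and $s_i=rD$ for $m<i\leq p$. Choose any $\delta_m,\dots,\delta_{p-1}\in\{0,\dots,D\}$, let the other $\delta_i$ be zero, and define the $\gamma_i$ by (\ref{soc}). For $m\leq i\leq p$ we have $\gamma_i\geq N(r-1,m)-(i-m)rD\geq D$. A monomial in $r-1$ variables has $r-1$ multiples in the next degree, so
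\[
\gamma_i\up i-(\gamma_i-\delta_i)\up i\leq(r-1)\delta_i\leq s_{i+1}-\delta_i .
\]
This gives (\ref{cond}), and we obtain an admissible $H$.

Let $h\geq H$ be admissible. Then $h_m=H_m=N(r,m)$. Suppose that $h_i=H_i$, where $m\leq i\leq p$. By (\ref{oneform}) and (\ref{inj}),
\[
h_{i+1}\leq(H_i-s_i)+(H_i-s_i-G_{i-1})\up i .
\]
The right side is strictly decreasing in $G_{i-1}$, and by (\ref{values}) it equals $H_{i+1}$ when $G_{i-1}=T_{i-1}$. But $h\geq H$ gives $G_{i-1}\geq T_{i-1}$ and $h_{i+1}\geq H_{i+1}$, so both are equalities. By induction, $\delta_i=h_i-s_i-h_{e-i}$ for $m\leq i<p$.

Different choices of the $\delta_i$ thus lie below different relative maxima. There are $(D+1)^{p-m}$ choices, and $\log D=(r-3)\log p-O(\log\log p)$. This proves $ii$).

\emph{Lower bound in $i$).} By Remark \ref{sone} we may assume $r=4$. For large $e$, put
\[
\lambda=\lceil\log e\rceil,\quad m=\Bigl\lfloor\frac e\lambda\Bigr\rfloor,\quad D=\Bigl\lfloor\frac m{2\lambda}\Bigr\rfloor,\quad P=\Bigl\lfloor\frac{e-5m}{2\lambda}\Bigr\rfloor,\quad p=2m+P\lambda .
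\]
Then $p\leq(e-m)/2$, $p<n$ and $P\leq m-2$. Write each degree $i$ with $2m\leq i\leq p$ as $i=2m+q\lambda+j$, where $0\leq j<\lambda$. The degrees with the same $q<P$ form a \emph{block}.

Let $\delta_i=0$ when $j=0$, and also for $i<2m$ and $i>p$. In each block, choose the remaining $\lambda-1$ integers $\delta_i\geq0$ arbitrarily, subject to having sum $D$. For $2m\leq i\leq p$ put
\[
m_i=m-1-q,\qquad w_i=2(\lambda-j)D+\sum_{l=i-j}^{i-1}\delta_l ,
\]
so that $\delta_i\leq w_i\leq2\lambda D\leq i-m_i$. For $i<2m$ put $m_i=m$ and $w_i=0$. Define
\[
\gamma_i=\kappa_{m_i}(i)+w_i\ \text{ for } i\leq p,\qquad\gamma_i=\gamma_{i-1}\up{i-1}\ \text{ for } p<i\leq n .
\]

For $0\leq w\leq i-t$, the $i$-binomial expansion of $\kappa_t(i)+w$ consists of $t$ terms of the form $\binom{l+1}{l}$ followed by $w$ terms of the form $\binom ll$. Hence
\begin{equation}\label{growth}
(\kappa_t(i)+w)\up i=\kappa_t(i+1)+w=\kappa_t(i)+w+t .
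\end{equation}
We use this to check (\ref{cond}) and to compute (\ref{soc}). Below degree $2m$, condition (\ref{cond}) holds and the only non-zero entry of $s$ is $s_m=1$. If $j\geq1$, then $w_i=w_{i-1}-2D+\delta_{i-1}\leq w_{i-1}-\delta_{i-1}$, so (\ref{cond}) holds and $s_i=2D$. If $j=0$, then $m_{i-1}=m_i+1$ and
\begin{equation}\label{drop}
\gamma_i<\kappa_{m_i}(i)+i-m_i+1=\kappa_{m_i+1}(i),
\end{equation}
so (\ref{cond}) holds again. In this case
\[
s_i=i-m_i+1-2\lambda D+(w_{i-1}+\delta_{i-1}),
\]
and the term in parentheses is 0 if $q=0$ and $3D$ otherwise. Thus $s$ is $p$-split and does not depend on the choice of the $\delta_i$. Let $H$ be the admissible $h$-vector attached to one such choice.

\emph{Claim.} If $h\geq H$ is admissible, then $\delta_i=h_i-s_i-h_{e-i}$ for $2m\leq i<p$.

\emph{Proof of claim.} Let $A$ have data $(4,s)$ and $h$-vector $h$. Then $G_i\geq T_i$ for $i\leq p$. Since $s_m=1$, the space $V_m$ contains a form $f_0\neq0$, so Lemma \ref{four} applies in the degrees $m<i\leq p$. With its notation, put $\alpha_i=\dim(A/(L_1,L_2)A)_i\geq\beta_i$. Consider the complex
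\[
R_{i-1}\longrightarrow(R_i/V_i)^2\longrightarrow A_{i+1},
\]
with maps $z\mapsto(L_2z,-L_1z)$ and $(u,v)\mapsto L_1u+L_2v$. The first map has rank at least $G_{i-1}$, by Lemma \ref{four}, $i$) and the inclusion $V_i\subset\Ann(F)$. The second has a cokernel of dimension $\alpha_{i+1}$. Therefore
\begin{equation}\label{koszul}
h_{i+1}\leq2(h_i-s_i)-G_{i-1}+\alpha_{i+1}.
\end{equation}
On the other hand, (\ref{values}) and (\ref{growth}) give
\begin{equation}\label{equal}
H_{i+1}=2(H_i-s_i)-T_{i-1}+m_i .
\end{equation}

We show by induction that $h_i=H_i$ and $\alpha_i\leq m_{i-1}$ for $m<i\leq p+1$. For $i\leq2m$ this holds because $I_i\supset(f_0)_i$ and $H_i=H_{(f_0)}(i)$. Suppose that it holds up to degree $i$, where $2m\leq i\leq p$. We first prove $\alpha_{i+1}\leq m_i$, using that $a\up i=a$ for $a\leq i$.

If $j\geq1$, then $\alpha_{i+1}\leq\alpha_i\leq m_{i-1}=m_i$.

If $j=0$, then $\delta_i=0$, so $T_i\leq G_i\leq h_i-s_i=T_i$. Hence $V_i=\Ann(F)_i$, and $R_1V_i\subset I$ gives $\alpha_{i+1}\leq\beta_i$. Moreover $\beta_i\leq\beta_{i-1}\leq\alpha_{i-1}\leq m_{i-2}=m_i+1$. If $\beta_i=m_i+1$, then Lemma \ref{four}, $ii$) and (\ref{drop}) give
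\[
G_i-G_{i-1}\geq\kappa_{m_i+1}(i)>\gamma_i=T_i-T_{i-1}.
\]
This contradicts $G_i=T_i$ and $G_{i-1}\geq T_{i-1}$. So $\alpha_{i+1}\leq\beta_i\leq m_i$.

Since $h_{i+1}\geq H_{i+1}$, comparing (\ref{koszul}) with (\ref{equal}) now forces $h_{i+1}=H_{i+1}$ and $G_{i-1}=T_{i-1}$. This completes the induction. It also shows that $h_{e-i}=H_{e-i}$ for $2m\leq i<p$, which proves the claim.

By the claim, the number of relative maxima is at least the number of choices of the $\delta_i$, which is
\[
\binom{D+\lambda-2}{\lambda-2}^{P}\geq(D/\lambda)^{(\lambda-2)P}.
\]
Here $(\lambda-2)P=e/2-O(e/\log e)$ and $\log(D/\lambda)=\log e-O(\log\log e)$. The theorem follows.
\end{proof}

\section{Generalized compressed algebras: the first cases of non-existence}

We now allow arbitrary socle-vectors, and find the least type and the least socle degree at which existence fails.

\begin{theorem}\label{type}
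The least type of a socle-vector $s$ such that $(r,s)$ admits no generalized compressed algebra is 4 if $r=3$, and 5 for every $r\geq4$.
\end{theorem}

\begin{theorem}\label{degree}
Every pair $(r,s)$ of socle degree at most 4 admits a generalized compressed algebra. In socle degree 5, the number of relative maxima is unbounded as $r$ varies.
\end{theorem}

General forms apolar to a reducible variety may have fewer derivatives than a dimension count predicts (for related phenomena see [CI] and [BI]). Theorem \ref{lovasz} gives the exact number.

\begin{lemma}\label{rank}
Let $F_1,\dots,F_t\in J^\perp$ have degrees $e_1,\dots,e_t$, let $M=\gen{F_1,\dots,F_t}$, and fix $i$. If $K,K'$ are homogeneous ideals with $KK'\subset J$, then
\[
\dim M_i\leq H_{K'}(i)+\sum_lH_K(e_l-i).
\]
Suppose that $J$ is the ideal of a union $X$ of geometrically irreducible varieties, and that the $F_l$ are general. Then equality holds for $K=I(Y)$ and $K'=I(Y')$, for some division of the components of $X$ into two possibly empty unions $Y$ and $Y'$.
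\end{lemma}

\begin{proof}
The module $K\circ M$ is annihilated by $K'$, and $M/(K\circ M)$ is generated over $R/K$ by the $F_l$. This gives the inequality.

For the second part we may extend $k$ to its algebraic closure. The space $M_i$ is the image of the map $\bigoplus_lR_{e_l-i}\to S_i$ given by $(q_l)\mapsto\sum q_l\circ F_l$. Each graded piece of $J^\perp$ is spanned by powers of the linear forms $\ell_z$ dual to the points $z\in X$. So, as the $F_l$ vary, these maps fill the space spanned by the rank one maps $(q_l)\mapsto q_l(z)\ell_z^i$.

Take $W$ and $U$ as in Theorem \ref{lovasz}. For each $z\in X$, either $\ell_z^i\in U$, or all coordinates of all elements of $W$ vanish at $z$. Both conditions are closed. Let $Y'$ be the union of the components on which the first holds, and $Y$ the union of the others. Then $\dim U\geq H_{I(Y')}(i)$ and $\operatorname{codim}W\geq\sum_lH_{I(Y)}(e_l-i)$.
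\end{proof}

\begin{proposition}\label{two}
Let $r\geq4$. Let $J=(f_1,f_2)$, where $f_1\neq0$ and $f_2\notin(f_1)$ have degrees $1\leq d_1\leq d_2$. Put $w=d_2-d_1$ and $J_0=(ax,ab)$, where $a,x,b$ are general forms of degrees $d_1-1$, $1$ and $w+1$. Then, in every degree, any forms in $J^\perp$ have at most as many independent derivatives as general forms of the same degrees in $J_0^\perp$.
\end{proposition}

\begin{proof}
Write $N_l(j)=N(r-l,j)$. The greatest common divisor of $f_1,f_2$ has degree $d_1-c$ for some $1\leq c\leq d_1$. It defines a hypersurface, and the cofactors define a complete intersection, with respective Hilbert functions
\begin{align*}
P_c(j)&=N_0(j)-N_0(j-d_1+c),\\
Q_c(j)&=N_0(j)-N_0(j-c)-N_0(j-c-w)+N_0(j-2c-w).
\end{align*}
Also $H_J(j)=N_0(j)-N_0(j-d_1)-N_0(j-d_2)+N_0(j-d_2-c)$. This is at most $H(j):=H_{J_0}(j)=P_1(j)+Q_1(j-d_1+1)$.

Fix $i$. For forms of degrees $e_l$, put $u_l=e_l-i$ and $T_c=Q_c(i)+\sum P_c(u_l)$. By Lemma \ref{rank}, the number of derivatives of degree $i$ is at most $\min\{H(i),\sum H(u_l),T_c\}$ for forms in $J^\perp$. For general forms in $J_0^\perp$ it equals
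\[
\min\Bigl\{H(i),\ \sum H(u_l),\ T_1,\ T'\Bigr\},\qquad T'=P_1(i)+\sum Q_1(u_l).
\]

We first show that $T'$ can be omitted. Suppose that $T'<H(i)$, that is, $\sum Q_1(u_l)<Q_1(j)$ with $j=i-d_1+1$. Then every $u_l<j$. The ratio $Q_1(u)/N_1(u)=1-N_1(u-w-1)/N_1(u)$ is non-increasing for $u\geq0$, so $\sum N_1(u_l)<N_1(j)$. Hence
\[
\sum P_1(u_l)\leq(d_1-1)\sum N_1(u_l)\leq(d_1-1)N_1(j)\leq P_1(i),
\]
and $T'\geq\sum(P_1(u_l)+Q_1(u_l))\geq\sum H(u_l)$.

It remains to prove that $T_c\leq T_1$ whenever $T_1<\sum H(u_l)$. With $v_l=u_l-d_1+1$, this hypothesis reads $Q_1(i)<\sum Q_1(v_l)$. For $1\leq c<d_1$ we have
\begin{align*}
T_{c+1}-T_c={}&\bigl[N_1(i-c)-N_1(i-2c-w-1)\bigr]\\
&+\bigl[N_1(i-c-w)-N_1(i-2c-w)\bigr]-\sum N_1(v_l+c).
\end{align*}
Note that $Q_1(v)=N_2(v-w)+\dots+N_2(v)$, and put $\theta=(2c+w+1)/(w+1)$. The two brackets are sums of $c+w+1$ and of $c$ consecutive values of $N_2$, ending at $i-c$ and at $i-c-w$. As $N_2$ is non-decreasing, each sum has average at most $Q_1(i)/(w+1)$. So the brackets add up to at most $\theta Q_1(i)$.

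Since $r\geq4$, the function $N_2$ is convex on $\mathbb Z$, so its averages over concentric intervals do not decrease as the interval grows. Thus
\[
N_1(v+c)\geq\sum_{j=v-w-c}^{v+c}N_2(j)\geq\theta\,Q_1(v).
\]
Therefore $T_{c+1}-T_c\leq\theta\bigl(Q_1(i)-\sum Q_1(v_l)\bigr)<0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Let $F_1,\dots,F_t$ be minimal generators of an Inverse System, of degrees $d_1\leq\dots\leq d_t=e$. For each $j$ there is a form $f_j\in R_{d_j}$ that annihilates $F_{j+1},\dots,F_t$ but not $F_j$. In particular $f_j\notin(f_1,\dots,f_{j-1})$.

\emph{Existence.} Suppose that $t\leq3$, or that $t=4$ and $r\geq4$. The tuples $(f,F_1,\dots,F_t)$ with $0\neq f\in R_{d_1}$, $F_l\in S_{d_l}$, and $f\circ F_l=0$ for $l\geq2$ form a vector bundle over $R_{d_1}\setminus\{0\}$. Every algebra with data $(r,s)$ arises from such a tuple. Choose a general tuple, so that $f$ is reduced, $f\circ F_1\neq0$, and all the dimensions $\dim\gen{F_j,\dots,F_t}_i$ are as large as possible. If its forms $F_l$ are minimal generators, they define a generalized compressed algebra.

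Otherwise $F_j\in\gen{F_{j+1},\dots,F_t}$ for some $2\leq j<t$. By generality, this module contains all of $(f)^\perp$ in degree $d_j$. Since $R/(f)$ has no socle, it does so in all lower degrees. Thus
\[
\dim\gen{F_3,\dots,F_t}_{d_2}=H_{(f)}(d_2).
\]
If $t=3$, this gives $H_{(f)}(d_2)\leq H_{(f)}(e-d_2)$. As $H_{(f)}$ is strictly increasing, $d_2\leq e/2$, and Theorem \ref{split}, $i$) applies.

Let $t=4$. Over the algebraic closure, $F_3$ and $F_4$ are combinations of powers of linear forms dual to points of $f=0$. Deleting one term changes $\dim\gen{F_3,F_4}_{d_2}$ by at most 1. So some pair in $(f)^\perp$ has exactly $H_{(f)}(d_2)-1=H_{J_0}(d_2)$ derivatives of degree $d_2$. This pair is annihilated by a form of degree $d_2$ outside $(f)$. By Proposition \ref{two}, general forms $F_3',F_4'\in J_0^\perp$ of degrees $d_3,d_4$ generate all of $J_0^\perp$ in degree $d_2$.

Add a form $F_2'$ of degree $d_2$ annihilated by $ax$ but not by $ab$, and a form $F_1'$ of degree $d_1$ not annihilated by $ax$. The module $\gen{F_1',\dots,F_4'}$ has dimension $N(r,i)$ for $i\leq d_1$, and $H_{(f)}(i)$ for $d_1<i\leq d_2$. Its Hilbert function bounds every admissible $h$-vector in these degrees, and by Proposition \ref{two} also in the higher ones. So we are done if $F_3'\notin\gen{F_4'}$. If $F_3'\in\gen{F_4'}$, generality gives $H_{J_0}(d_3)\leq H_{J_0}(e-d_3)$. As $H_{J_0}$ is strictly increasing for $r\geq4$, we get $d_3\leq e/2$, and Theorem \ref{split}, $i$) applies again.

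\emph{Non-existence.} For $r=3$ see [Za2], Example 4.1, and for $r=4$ see Example \ref{open}. Let $r\geq5$. The functions $N_1$ and $N_2$ are eventually polynomials of degrees $r-2$ and $r-3$. Put $\alpha=2^{1/(r-2)}$ and $\beta=2^{1/(r-3)}$. Choose $\eta\in(\alpha,\beta)$, and then $\xi\in(1,\alpha)$ so close to $\alpha$ that $\xi/(1+\xi)>\alpha/(1+\eta)$. For large $e$, put
\[
d=\Bigl\lfloor\frac{\xi e}{1+\xi}\Bigr\rfloor,\qquad i=\Bigl\lfloor\frac{\eta e}{1+\eta}\Bigr\rfloor,\qquad u=e-i,\qquad\rho=N_2(i)+2N_1(u).
\]
Let the non-zero entries of $s$ be $s_2=2$, $s_d=1$ and $s_e=2$. Put $J=(x_1x_2,x_1x_3)$, so that $H_J(j)=N_1(j)+N_2(j-1)$, and put $Q(j)=N_2(j)-N_2(j-d+1)$. The following three claims show that there is no maximum.

\emph{Claim 1.} Some admissible $h$ has $h_{d+1}=H_J(d+1)-(r-2)$.

Let $J'=x_1(x_2,x_3,b)$, with $b$ general of degree $d-1$. It defines two geometrically irreducible components, and $H_{J'}(d+1)=N_1(d+1)+Q(d)$ is the stated value. Put $v=e-d-1$. By Lemma \ref{rank}, the number of derivatives of degree $d+1$ of two general forms of degree $e$ in $J'^\perp$ is the least of
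\[
H_{J'}(d+1),\quad 2H_{J'}(v),\quad Q(d+1)+2N_1(v),\quad N_1(d+1)+2Q(v).
\]
Since $\xi<\alpha$, we have $2N_1(v)>H_{J'}(d+1)$. Since $1<\xi<\beta$, we have $2Q(v)=2N_2(v)>Q(d)$. So the least number is the first, and the two forms generate $J'^\perp$ in all degrees up to $d+1$. Adding a form of degree $d$ in $J^\perp\setminus J'^\perp$ and two quadrics independent modulo $J^\perp$ proves the claim.

\emph{Claim 2.} If $h$ is admissible and $h_{d+1}\geq H_J(d+1)-(r-2)$, then $h_i<\rho$.

Consider the forms $f_1,f_2,f_3$ above, of degrees $2,2,d$. If $f_1,f_2$ were coprime, we would have $h_{d+1}\leq4N_2(d+1)$, which is too small. So $(f_1,f_2)=(ax,ay)$ with $a,x,y$ linear, and this ideal has Hilbert function $H_J$. If $a$ did not divide $f_3$, then $R_1f_3$ would have dimension $r-1$ modulo $a$, giving $h_{d+1}\leq H_J(d+1)-(r-1)$. Hence $f_3=ab'$ with $b'\notin(x,y)$. Lemma \ref{rank}, with $K=(a)$ and $K'=(x,y,b')$, gives $h_i\leq Q(i)+2N_1(u)<\rho$.

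\emph{Claim 3.} Some admissible $h$ has $h_i=\rho$.

For two general forms of degree $e$ in $J^\perp$, the number of derivatives of degree $i$ is the least of $H_J(i)$, $2H_J(u)$, $\rho$ and $N_1(i)+2N_2(u)$. It equals $\rho$, because $\eta>\alpha$ gives $N_1(i)>\rho$, and $\eta<\beta$ gives $2N_2(u-1)>N_2(i)$.

Write the two forms as combinations of powers of linear forms dual to $k$-points of the two linear spaces defined by $J$. By the Cauchy--Binet formula, we can keep just $\rho$ of these terms in total and still have $\rho$ derivatives of degree $i$. The two new forms are independent, as $\rho>H_J(u)$. They have at most $\rho$ derivatives of degree $d$, and $\rho<N_1(d)\leq H_J(d)$ because $d/u$ tends to a limit greater than $\alpha$. So a general form of degree $d$ in $J^\perp$ is a new minimal generator, and its derivatives span $S_1$. Adding it and two quadrics as in Claim 1 proves Claim 3, and the theorem.
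\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
\emph{Existence.} By Remark \ref{sone} we may assume $s_1=0$. We prove existence, more generally, whenever the least socle degree $d$ is at least $e-2$.

Let $F_1,\dots,F_t$, of degrees $d_l$, minimally generate the Inverse System $M$ of a relative maximum $h$. Let $\Phi_i:\bigoplus_lR_{d_l-i}\to S_i$ be the differentiation map. Minimality says that no element of any $\ker\Phi_i$ has a non-zero constant coordinate. If $\Phi_d$ is injective, the same holds for general forms of these degrees. Such forms are then minimal generators, and they define a generalized compressed algebra. So we may assume that $\Phi_d$ is never injective.

Suppose that $h_d<N(r,d)$. For a general point $z$ we have $\ell_z^d\notin M$, hence $\ell_z^i\notin M$ for all $i\geq d$. Replace each $F_l$ by $F_l+c_l\ell_z^{d_l}/d_l!$, with general scalars $c_l$. For $i\geq d$, the new kernel is
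\[
\Bigl\{(q_l)\in\ker\Phi_i\ :\ \sum c_lq_l(z)=0\Bigr\}.
\]
So the generators remain minimal, $h_i$ does not decrease for $i\geq d$, and $h_d$ increases. For $i<d$ the rank does not decrease, by semicontinuity. This contradicts the maximality of $h$.

Hence every relative maximum has $h_i=N(r,i)$ for $i\leq d$, and $h_e=s_e$. Two of them can differ only in degree $e-1$, so they are equal.

\emph{Socle degree 5.} For large $m$, let $r=2m$ and $a=N(m,2)$, and put
\[
s=\bigl(0,\ 0,\ N(r,2)-a,\ N(m,3)-a,\ 0,\ 1\bigr).
\]
For fixed $q\geq1$, put $T_q=a+(a-m-q)\up2$. Since $a-m=N(m-1,2)$, we have $N(m,3)-qm\leq T_q\leq N(m,3)$.

We first construct an admissible $h$-vector with $h_3=T_q$ and $h_4=m+q$. Let $\Gamma$ be an order ideal with $O$-sequence $(1,\ m+q-1,\ a-m-q,\ (a-m-q)\up2)$, so that $|\Gamma|=T_q$. For large $m$ we have $m+q\leq T_q-s_3\leq a$. So there is an order ideal $\Gamma'$ with $\Gamma_{\leq1}\subset\Gamma'\subset\Gamma_{\leq2}$ and $|\Gamma'|=T_q-s_3$. Take the quintic $\sum_{\alpha\in\Gamma'}\ell_\alpha^5$, the cubics $\ell_\alpha^3$ with $\alpha\in\Gamma\setminus\Gamma'$, and $s_2$ quadrics spanning a complement of $W_2(\Gamma)$. By Lemma \ref{lift}, these give the required $h$-vector.

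\emph{Claim.} For large $m$, every admissible $h$ with $h_3\geq T_q$ has $h_4\leq m+q+q\up3$.

\emph{Proof of claim.} Let $L$ be a general linear form. Let $\rho_1,\rho_2$ be the ranks, and $K_1\subset K_2$ the kernels, of the maps $L:R_1\to R_2/V_2$ and $L^2:R_1\to A_3$. Since $h_2-s_2\leq a$, inequality (\ref{oneform}) gives $\rho_1\leq m+q$. The order ideal $\Theta(I_3)$ has $\rho_2$ elements of degree at most 1, so $N(\rho_2,3)\geq h_3>N(m-1,3)$. Hence $\rho_2\geq m$, and $\dim K_2/K_1\leq q$.

Let $z\in K_1$ and $x\in R_1$. Then $xz\equiv Ly\pmod{V_2}$ for some $y\in R_1$; otherwise $L+\varepsilon x$ would have larger rank than $L$ for general $\varepsilon$. In $A_3$ we have $L^2y=xLz=0$, so $y\in K_2$. Thus the image of $R_1K_1$ in $R_2/V_2$ has dimension at most $q$.

Now $V_2$ annihilates the quintic generator $F$. So the quartics in $K_1\circ F$ have at most $q$ independent first derivatives, and $\dim K_1\circ F\leq q\up3$ by Macaulay's theorem. Finally $h_4=\dim R_1\circ F\leq\rho_1+q\up3$, which proves the claim.

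Choose any number of integers $1\leq q_1<q_2<\cdots$ with $q_{j+1}>q_j+q_j\up3$, and then take $m$ large. By the claim, no two of the $h$-vectors constructed for the $q_j$ lie below a common admissible $h$-vector. So they lie below different relative maxima, and the theorem is proved.
\end{proof}

\section*{References}

\begin{description}
\item[{[BG]}] A.M. Bigatti and A.V. Geramita: \emph{Level algebras, lex segments and minimal Hilbert functions}, Comm. Algebra, 31, 1427--1451, 2003.
\item[{[Bo]}] M. Boij: \emph{Gorenstein Artin algebras and points in projective space}, Bull. London Math. Soc., 31, 11--16, 1999.
\item[{[BI]}] M. Boij and A. Iarrobino: \emph{Reducible family of height three level algebras}, J. Algebra, 321, 86--104, 2009.
\item[{[BH]}] W. Bruns and J. Herzog: \emph{Cohen--Macaulay Rings}, Cambridge University Press, revised edition, 1998.
\item[{[CI]}] Y.H. Cho and A. Iarrobino: \emph{Hilbert functions and level algebras}, J. Algebra, 241, 745--758, 2001.
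\item[{[Ei]}] D. Eisenbud: \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics, 150, Springer, 1995.
\item[{[FL]}] R. Fr\"oberg and D. Laksov: \emph{Compressed algebras}, Lecture Notes in Mathematics, 1092, 121--151, Springer, 1984.
\item[{[GGR]}] A.V. Geramita, D. Gregory and L. Roberts: \emph{Monomial ideals and points in projective space}, J. Pure Appl. Algebra, 40, 33--62, 1986.
\item[{[Go]}] G. Gotzmann: \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z., 158, 61--70, 1978.
\item[{[Gr]}] M. Green: \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Mathematics, 1389, 76--86, Springer, 1989.
\item[{[HH]}] J. Herzog and T. Hibi: \emph{Componentwise linear ideals}, Nagoya Math. J., 153, 141--153, 1999.
\item[{[Ia]}] A. Iarrobino: \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc., 285, 337--378, 1984.
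\item[{[IK]}] A. Iarrobino and V. Kanev: \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics, 1721, Springer, 1999.
\item[{[KK]}] S.L. Kleiman and J.O. Kleppe: \emph{Macaulay duality and its geometry}, arXiv:2210.10934.
\item[{[Lo]}] L. Lov\'asz: \emph{Singular spaces of matrices and their application in combinatorics}, Bol. Soc. Brasil. Mat., 20, 87--99, 1989.
\item[{[MMN]}] J. Migliore, R. Mir\'o-Roig and U. Nagel: \emph{Minimal resolution of relatively compressed level algebras}, J. Algebra, 284, 2005.
\item[{[MNZ]}] J. Migliore, U. Nagel and F. Zanello: \emph{A characterization of Gorenstein Hilbert functions in codimension four with small initial degree}, Math. Res. Lett., 15, 331--349, 2008.
\item[{[MH]}] S. Murai and T. Hibi: \emph{The depth of an ideal with a given Hilbert function}, Proc. Amer. Math. Soc., 136, 1533--1538, 2008.
\item[{[Za1]}] F. Zanello: \emph{Extending the idea of compressed algebra to arbitrary socle-vectors}, J. Algebra, 270, 181--198, 2003.
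\item[{[Za2]}] F. Zanello: \emph{Extending the idea of compressed algebra to arbitrary socle-vectors, II: cases of non-existence}, J. Algebra, 275, 730--748, 2004.
\end{description}

\end{document}
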